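\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Alg}{\mathtt{B}_\alpha(N)}

\title{Reserving Bundles of Ad Slots With Cancellations:\\ The Optimal Competitive Ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An advertising campaign usually needs several slots, and there are usually several ways to assemble it. We study advance reservations for such bundles. Bidders with fractionally subadditive (XOS) valuations arrive one at a time and must be answered immediately. The seller may later take slots back, but a bidder then suffers a further loss equal to an $\alpha$ fraction of the value taken from it.

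Our main result is the optimal competitive ratio of randomized algorithms for this problem, for every $\alpha\ge0$. It is
\[
\Gamma(\alpha)=\frac1{2+D},\qquad\text{where $D\ge 0$ solves }\ 2e^{D}=(1+\alpha)(2+D).
\]
An algorithm that makes polynomially many demand queries comes arbitrarily close to this ratio, and no algorithm exceeds it, whatever its running time. We assume nothing about arrival order, values or inventory size. In particular, when cancellations are free, the greedy ratio of $1/2$ cannot be improved by randomization.
\end{abstract}

\section{Introduction}

Publishers sell much of their ad inventory ahead of time. A publisher that commits early risks giving away a slot that later proves valuable, so it is useful to be able to cancel a reservation and compensate its holder. Constantin, Feldman, Muthukrishnan and P\'al~\cite{CFMP} and Babaioff, Hartline and Kleinberg~\cite{BHK} formalized this trade-off for bidders who want one slot each. Among the directions that~\cite{CFMP} leaves open is the combinatorial one, in which a bidder wants a bundle.

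Bundles add a second difficulty. A campaign might run on a group of sports pages or on a group of news pages, and the seller has to choose between these plans as a whole. It cannot tailor the choice to each slot. The optimal ratio is known when the seller may mix plans fractionally, which is a good model when inventory is very large compared to any one bidder~\cite{EFN}. It was not known when slots are indivisible and the seller may randomize. We determine it. Our contributions are as follows.

\medskip\noindent
{\bf (i)} We consider a model in which each bidder presents a menu of additive offers and values a set of slots according to the best offer for that set. These are the XOS valuations. They include all monotone submodular valuations, and in particular bidders who want one slot and have a different value for each. Performance is measured by the \emph{effective efficiency} of~\cite{CFMP}, which is final value minus the losses of bumped bidders. The model is in Section~\ref{sec:model}.

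\medskip\noindent
{\bf (ii)} We give an algorithm $\Alg$. It prices each slot according to the distribution of the bid currently held on it, draws a bundle at random from the bidder's demands at these prices, and bumps only bids that are low in their own distribution.

\medskip\noindent
{\bf (iii)} We prove the following.
\begin{itemize}
\item The competitive ratio of $\Alg$ tends to $\Gamma(\alpha)$ as $N$ grows (Theorem~\ref{thm:alg}). It can be implemented in polynomial time with demand queries.
\item No online algorithm has a ratio above $\Gamma(\alpha)$ (Theorem~\ref{thm:hard}). This holds even if the offers of each bidder are disjoint sets of equally valued slots.
\item Indivisibility has an exact price. Indivisible slots with parameter $\alpha$ are as hard as divisible slots with parameter $\alpha'$, where $1+\alpha'=\frac e2(1+\alpha)$ (Proposition~\ref{prop:compare}).
\end{itemize}

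The formula has a simple explanation, which we give as intuition only. Picture one slot that receives proposals at rate $1$ and goes out of demand for good at rate $1$. Suppose that after accepting a proposal it refuses all others for time $D$. It then accepts at rate $1/(1+D)$, and each accepted bid is bumped with probability $e^{-D}/2$. Per unit of proposed value, it earns
\begin{equation}\label{eq:g}
g(D)=\frac{1-(1+\alpha)e^{-D}/2}{1+D}.
\end{equation}
Differentiating shows that $g$ is maximized on $[0,\infty)$ at the root $D$ in the abstract, and that the maximum is $\Gamma(\alpha)$. Our algorithm obtains this value on every input, with ranks in a distribution playing the role of waiting times. Our upper bound shows that with large bundles the seller can do no better than treat every slot in this way.

The scope of these results is limited in two ways. We take the reported valuations as given and make no claim about incentives. Also, the upper bound uses large bundles, so we do not settle the optimal ratio for unit-demand or submodular bidders.

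\section{Related Work}

Constantin et al.~\cite{CFMP} and Babaioff et al.~\cite{BHK} give deterministic algorithms for bidders with a single value under a matroid constraint. The ratio $1/(1+2\alpha+2\sqrt{\alpha(1+\alpha)})$ is the best deterministic one even for a single slot~\cite{BHK}. Ashwinkumar and Kleinberg~\cite{AK} find the optimal randomized ratio in that setting. The exponentially growing values in our upper bound follow these works, and the shrinking set of slots follows Karp, Vazirani and Vazirani~\cite{KVV}.

The closest work is by Ekbatani, Feng and Niazadeh~\cite{EFN}. For edge-weighted matching with cancellations they determine the optimal ratios of fractional algorithms and of deterministic integral algorithms. They extend the fractional results to combinatorial allocations. Their rounding is lossless for a single slot and nearly lossless for large capacities. From them, and from Devanur et al.~\cite{DHKMY}, we take the idea of pricing a slot by an integral of the quantile function of its bids, together with the primal-dual accounting. Our price function and bumping rule are different, because a slot must cope with a bundle that was drawn without regard to its state.

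The case $\alpha=0$ is known as free disposal~\cite{FKMMP}. The greedy XOS algorithm of Dobzinski, Nisan and Schapira~\cite{DNS} works in this model and has ratio $1/2$. When each bidder is matched to one slot, Fahrbach et al.~\cite{FHTZ} showed that randomization beats $1/2$, and Farhadi and Hajiaghayi~\cite{FH} recently reached $0.6$. Theorem~\ref{thm:hard} shows that no such improvement extends to XOS bidders.

Drawing a bundle at random and then resolving conflicts slot by slot is a standard method for offline XOS welfare; see Feige~\cite{Feige}. Esfandiari and Hajiaghayi~\cite{EH} use valuations with $0/1$ clauses to prove a tight bound of $1-1/e$ for XOS bidders who are drawn from known distributions, arrive in random order and cannot be bumped. Ekbatani et al.~\cite{ENNV} study costly cancellations for one slot when value distributions are known.

\section{Model and Algorithm}\label{sec:model}

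\subsection{Model Basics}

The seller has $m$ indivisible slots. An \emph{offer} is a vector $a\in\mathbb R_{\ge0}^m$. We call $a(i)$ its \emph{bid} on slot $i$, and write $a(S)=\sum_{i\in S}a(i)$. Bidder $j$ has a finite nonempty menu of offers, and its value for a set $S$ is $v_j(S)=\max_a a(S)$, where $a$ ranges over the menu. A \emph{demand query} gives a price, possibly infinite, to each slot. It returns a set $T$ that maximizes value minus total price, and an offer $a$ with $a(T)=v_j(T)$.

When $j$ arrives, the seller reserves a set $T_j$ for it. The seller may take slots away from earlier bidders, who are then \emph{bumped} from those slots. A bidder receives no slots after its arrival, so a reservation here is for specific slots. Let $F_j\subseteq T_j$ be what $j$ holds at the end. The \emph{effective efficiency} is
\[
u=\sum_j\Big[v_j(F_j)-\alpha\big(v_j(T_j)-v_j(F_j)\big)\Big].
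\]
For one slot this is the definition in~\cite{CFMP}. Let $\OPT$ be the largest value of $\sum_jv_j(O_j)$ over disjoint sets $O_j$. An algorithm is \emph{$\rho$-competitive} if $\E[u]\ge\rho\cdot\OPT$ on every input that is fixed in advance.

It is convenient to account for value slot by slot. Given a choice $\mathbf a=(a_j)$ of one offer for each bidder, let
\[
u(\mathbf a)=\sum_j\big[a_j(F_j)-\alpha\,a_j(T_j\setminus F_j)\big].
\]
This is the total of the surviving bids minus $\alpha$ times the total of the bumped bids.

\begin{lemma}\label{lem:item}
If $a_j(T_j)=v_j(T_j)$ for all $j$, then $u\ge u(\mathbf a)$. If $a_j(F_j)=v_j(F_j)$ for all $j$, then $u\le u(\mathbf a)$.
\end{lemma}
\begin{proof}
Bidder $j$ contributes $(1+\alpha)v_j(F_j)-\alpha v_j(T_j)$ to $u$ and $(1+\alpha)a_j(F_j)-\alpha a_j(T_j)$ to $u(\mathbf a)$. Both claims follow from $a_j(S)\le v_j(S)$.
\end{proof}

One could instead require the seller to name an offer $a_j$ when $j$ arrives, and make $u(\mathbf a)$ the objective. We call this the \emph{itemized} model. The proofs of both of our theorems apply to it unchanged.

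The function $2e^D/(2+D)$ increases from $1$ to $\infty$ on $[0,\infty)$, so the equation in the abstract has a unique root $D\ge 0$. From now on $D$ denotes this root, and $\Gamma=\Gamma(\alpha)$. We will use the identities
\begin{equation}\label{eq:id}
\Gamma(2+D)=1,\qquad \tfrac12(1+\alpha)e^{-D}=\Gamma .
\end{equation}

\subsection{The $\Alg$ Algorithm}

The algorithm has an integer parameter $N$. Put
\[
\delta=\frac1N,\qquad d=\lceil DN\rceil,\qquad \sigma=\frac1{1+d\delta},\qquad
y_k=\frac{1+\alpha}{2(1+\delta)^{k}}\ \ (0\le k\le d),\qquad \gamma=\sigma(1-y_d).
\]
As $N\to\infty$, Eq.~\eqref{eq:id} gives $y_d\to\Gamma$ and $\gamma\to(1-\Gamma)/(1+D)=\Gamma$. We take $N$ large enough that $\gamma>0$.

\begin{definition}
A \emph{grade} is a random variable $G$ with $\Pr[G=0]=\sigma$ and $\Pr[G=k]=\delta\sigma$ for $1\le k\le d$. It is \emph{sorted} for a random variable $W\ge0$ if an outcome with a larger $W$ never has a smaller $G$. The \emph{price} of $W$ is $p(W)=\E[Wy_G]$, where $G$ is sorted for $W$.
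\end{definition}

Let $Q_W(z)=\inf\{w:\Pr[W\le w]\ge z\}$ be the quantile function of $W$. Then $p(W)=\int_0^1Q_W(z)y(z)\,dz$, where the step function $y(z)$ equals $y_0$ on $(0,\sigma]$ and equals $y_1,\dots,y_d$ on the following intervals of length $\delta\sigma$. So the price depends only on the law of $W$, and it has two properties:
\begin{itemize}
\item[(P1)] $p(W)\le\E[Wy_G]$ for every grade $G$. This is the rearrangement inequality, since $y_k$ decreases in $k$.
\item[(P2)] If $W\le W'$, then $p(W)\le p(W')$.
\end{itemize}

Let $V_i$ be the bid under which slot $i$ is currently reserved, or $0$ if the slot is free. The vector $V$ depends on the seller's coins, but its law is determined by the input so far, and the seller keeps track of that law.

When a bidder with valuation $v$ arrives, the seller draws $\xi$ uniformly from $(0,1]$. If $V_i$ has taken the value $w$, the \emph{rank} of slot $i$ is
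\[
U_i=\Pr[V_i<w]+\xi\Pr[V_i=w].
\]
Thus $U_i$ is uniform on $(0,1]$ and $V_i=Q_{V_i}(U_i)$. Slot $i$ is \emph{open} if $U_i\le\sigma$. Only open slots change hands.

\begin{definition}
To \emph{serve} the bidder from a set $S$, let $R$ be the set of open slots in $S$. Make a demand query with price $V_i$ on each $i\in R$ and infinite prices elsewhere, and let $(T,a)$ be the answer. Reserve each $i\in T$ for the bidder under the bid $a(i)$. We write $V[S]$ for the resulting vector of bids.
\end{definition}

The set $S$ is drawn from a list $S_1,\dots,S_N$, which Algorithm~\ref{alg} builds one set at a time. Each set is chosen at prices that account for the chance that an earlier set on the list is the one drawn.

\begin{algorithm}[h]
\begin{algorithmic}
\FOR{each arriving bidder}
\STATE Draw $\xi$, and independently draw $J$ uniformly from $\{1,\dots,N\}$. Let $V^0=V$.
\FOR{$n=1,\dots,N$}
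\STATE Let $S_n$ be the bidder's demand at the prices $p(V_i^{n-1})/\gamma$.
\STATE Let $V^n$ be the random vector that equals $V[S_J]$ if $J\le n$, and $V$ otherwise.
\ENDFOR
\STATE Serve the bidder from $S_J$. The new vector of bids is $V^N$.
\ENDFOR
\end{algorithmic}
\caption{$\Alg$.}\label{alg}
\end{algorithm}

Prices depend only on laws, so the sets $S_n$ do not depend on the realized values of $V$, $\xi$ or $J$.

The seller can pay a bumped bidder $\alpha$ times its bid on each slot it loses. These payments cover the bidder's loss, since $v(T)-v(F)\le a(T\setminus F)$ whenever $a(T)=v(T)$.

\section{Efficiency of $\Alg$}

\begin{theorem}\label{thm:alg}
$\Alg$ is $\gamma$-competitive, and $\gamma\to\Gamma(\alpha)$ as $N\to\infty$.
\end{theorem}

The proof rests on two lemmas. The first says that serving a bidder from $S$ places a $\sigma$ fraction of $v(S)$ on the open slots, however the slots are correlated.

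\begin{lemma}\label{lem:serve}
For a fixed set $S$, we have $V[S]\ge V$, with equality outside $R$, and
\[
\E\sum_{i\in R}V[S]_i\ \ge\ \sigma\, v(S).
\]
\end{lemma}
\begin{proof}
If $a(i)<V_i$ for some $i\in T$, then $T\setminus\{i\}$ would be a strictly better answer to the demand query. Hence $V[S]\ge V$. Since $R$ is also a possible answer,
\[
\sum_{i\in R}V[S]_i=\sum_{i\in R}V_i+\Big(v(T)-\sum_{i\in T}V_i\Big)\ge v(R).
\]
Let $b$ be an offer with $b(S)=v(S)$. Each slot is open with probability $\sigma$, so $\E\, v(R)\ge\E\, b(R)=\sigma v(S)$.
\end{proof}

Split the expected bid on a slot into its price and its \emph{surplus} $h(W)=\E W-p(W)$. For the current bidder, let $c_n$ be $\alpha$ times the expected total of the bids that are bumped, counting only the event $J=n$. The next lemma is the main step.

\begin{lemma}\label{lem:step}
For every bidder and every $n$, we have $p(V_i^n)\ge p(V_i^{n-1})$ for all $i$, and
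\[
\sum_i\big(h(V_i^n)-h(V_i^{n-1})\big)-c_n\ \ge\ \delta\Big(\gamma\, v(S_n)-\sum_{i\in S_n}p(V_i^{n-1})\Big).
\]
\end{lemma}
\begin{proof}
Lemma~\ref{lem:serve} gives $V^n\ge V^{n-1}\ge V$, so the first claim follows from (P2).

Slots outside $S_n$ do not change in step $n$. Fix $i\in S_n$, and write $W=V_i^{n-1}$ and $W'=V_i^n$. Let $A_i$ be the event that $J=n$ and $U_i\le\sigma$. It has probability $\delta\sigma$. Outside $A_i$ we have $W'=W$. On $A_i$ we have $W=V_i$.

We first find a grade $G$ that is sorted for $W$ and equals $0$ on $A_i$. Order the outcomes by $W$. Break ties by putting outcomes in $A_i$ first, and break the remaining ties by an independent uniform variable. Assign grades along this order.

Let $q=Q_{V_i}(\sigma)$, so that $W\le q$ on $A_i$. An outcome that precedes an outcome of $A_i$ either lies in $A_i$ or has $W<q$. In the second case $V_i\le W<q$, and so $U_i<\sigma$. Thus $A_i$ and everything before it lie in the event $U_i\le\sigma$, which has probability $\sigma$. Hence $G=0$ on $A_i$, almost surely.

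Now define
\[
G'=\begin{cases} d&\text{on }A_i,\\ 0&\text{if $G=0$, outside $A_i$},\\ G-1&\text{if }G\ge1.\end{cases}
\]
Since $\Pr[A_i]=\delta\sigma$, the variable $G'$ is again a grade. We have $h(W)=\E[W(1-y_G)]$, and (P1) gives $h(W')\ge\E[W'(1-y_{G'})]$. Using $y_{k-1}-y_k=\delta y_k$,
\[
h(W')-h(W)\ \ge\ (1-y_d)\,\E[W';A_i]-(1-y_0)\,\E[W;A_i]-\delta\,\E[Wy_G;\,G\ge1].
\]
Slot $i$ contributes at most $\alpha\,\E[W;A_i]$ to $c_n$, and $1-y_0+\alpha=y_0$. Moreover, since $J$ is independent of $(V,\xi)$ and $V_i\le W$,
\[
\E[W;A_i]=\delta\int_0^\sigma Q_{V_i}(z)\,dz\le\delta\int_0^\sigma Q_W(z)\,dz=\delta\,\E[W;\,G=0].
\]
Therefore $h(W')-h(W)$, less the contribution of slot $i$ to $c_n$, is at least
\[
(1-y_d)\,\E[W';A_i]-\delta\,p(W).
\]
Sum this over $i\in S_n$. By Lemma~\ref{lem:serve}, $\sum_{i\in S_n}\E[V_i^n;A_i]\ge\delta\sigma\,v(S_n)$. The claim follows because $\sigma(1-y_d)=\gamma>0$.
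\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Let $\mathbf a$ be the offers under which the reservations were made. Let $V^*$ be the final vector of bids, and let $p_i^*=p(V_i^*)$. By Lemma~\ref{lem:item},
\begin{equation}\label{eq:total}
\E[u]\ \ge\ \E[u(\mathbf a)]\ =\ \sum_ip_i^*+\sum_ih(V_i^*)-\sum_{\text{bidders}}\ \sum_{n=1}^N c_n .
\end{equation}
Surpluses start at $0$. So the last two terms of~\eqref{eq:total} add up to the left-hand sides of Lemma~\ref{lem:step}, summed over all bidders and steps.

Let $(O_j)$ be an optimal allocation. For bidder $j$, the set $S_n$ is a demand at the current prices divided by $\gamma$, and prices never decrease. Hence the right-hand side of Lemma~\ref{lem:step} is at least $\delta\big(\gamma v_j(O_j)-\sum_{i\in O_j}p_i^*\big)$. Each bidder has $1/\delta$ steps and the sets $O_j$ are disjoint, so
\[
\E[u]\ \ge\ \sum_ip_i^*+\sum_j\Big(\gamma\, v_j(O_j)-\sum_{i\in O_j}p_i^*\Big)\ \ge\ \gamma\cdot\OPT.\qedhere
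\]
\end{proof}

As described, the law of $V$ may come to have exponentially large support. This can be avoided at no loss. We defer the proof to the Appendix.

\begin{proposition}\label{prop:poly}
The guarantee of Theorem~\ref{thm:alg} can be achieved with a number of arithmetic operations and demand queries per bidder that is polynomial in $m$, $N$ and $d$.
\end{proposition}

\section{An Upper Bound for Any Algorithm}

\begin{theorem}\label{thm:hard}
For every $\alpha\ge0$, no randomized online algorithm is $\rho$-competitive with $\rho>\Gamma(\alpha)$. This holds even if, for each bidder, the offers have disjoint supports and all nonzero bids are equal.
\end{theorem}

We use the following random input. Fix an integer $k\ge2$, and let $m$ be large compared to $k$. Put
\[
L=k^2,\qquad \eta=1-(1-k^{-2})^k,\qquad w_t=(1-\eta)^{-t}.
\]
Note that $1/k-1/(2k^2)\le\eta\le1/k$. All slots start out \emph{active}. There are $L$ rounds, numbered $t=0,\dots,L-1$, and $k$ bidders arrive in each.
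\begin{itemize}
\item Each bidder of round $t$ gives each active slot one of $k^2$ colors, uniformly and independently. It has one offer for each color. This offer bids $w_t$ on the active slots of that color and $0$ on all other slots.
\item Each bidder also has a \emph{special} color, which is uniform, independent and not announced. At the end of the round, an active slot \emph{retires} if it has the special color of some bidder of the round.
\end{itemize}

An active slot retires with probability $\eta$ in each round. Offline, it can be given to a bidder of that round whose special color it has. Hence
\begin{equation}\label{eq:opt}
\E[\OPT]\ \ge\ \sum_{t<L}w_t\cdot m(1-\eta)^t\eta\ =\ mL\eta .
\end{equation}

Fix any online algorithm. It may reserve slots of several colors for one bidder, so the offer that determines a bidder's value is known only at the end. We bound separately what the algorithm gains from special offers and what it gains from the best hindsight choice among the others. Let $s_j$ be the offer of bidder $j$'s special color.

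\begin{lemma}\label{lem:special}
$\E\sum_js_j(F_j)\le m$.
\end{lemma}
\begin{proof}
A bidder holds $F_j$ at the end of its own round. The reservations at that moment are independent of the special colors of the round. An active slot is held by at most one bidder of the round, and has that bidder's special color with probability $k^{-2}$. So round $t$ contributes at most $w_t\cdot m(1-\eta)^tk^{-2}=m/L$.
\end{proof}

For the other offers we use a potential function. Let $x_0=e^{-D}$, and define $\psi$ on $[0,1]$ by
\[
\psi(x)=\begin{cases}(1-\alpha)x/2&\text{if }x\le x_0,\\ x-1+\Gamma-\Gamma\ln x&\text{if }x\ge x_0.\end{cases}
\]
We write $z^+=\max(z,0)$.

\begin{lemma}\label{lem:psi}
The function $\psi$ is well defined and has a Lipschitz derivative. We have $\psi(0)=0$ and $\psi(1)=\Gamma$, and on $[0,1]$:
\begin{itemize}
\item[(a)] $\alpha x+\psi(x)$ is increasing;
\item[(b)] $x\le\psi(x)+1$;
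\item[(c)] $x-x\psi'(x)+\big(\Gamma-\alpha x-\psi(x)\big)^+=\Gamma$.
\end{itemize}
\end{lemma}
\begin{proof}
Eq.~\eqref{eq:id} gives $\Gamma=(1+\alpha)x_0/2$. At $x_0$, the second formula has value $x_0-1+\Gamma(1+D)=x_0-\Gamma=(1-\alpha)x_0/2$ and derivative $1-\Gamma/x_0=(1-\alpha)/2$. Both agree with the first formula.

Everywhere $\alpha+\psi'\ge(1+\alpha)/2$, which gives (a). Also $x-\psi(x)$ is increasing and equals $1-\Gamma$ at $x=1$, which gives (b).

For (c), note that $\alpha x_0+\psi(x_0)=\Gamma$. On $[0,x_0]$ we have $x-x\psi'(x)=(1+\alpha)x/2$, and the positive part equals $\Gamma-(1+\alpha)x/2$. On $[x_0,1]$ we have $x-x\psi'(x)=\Gamma$, and the positive part is $0$ by (a).
\end{proof}

Call a choice $\mathbf a$ \emph{ordinary} if each $a_j$ is either the zero vector or the offer of a color that is not special for $j$. We regard $\mathbf a$ as a list of color names, with an extra name for the zero vector. Given the special colors, there are then $(k^2)^{kL}$ ordinary choices. This number does not depend on $m$.

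\begin{lemma}\label{lem:ordinary}
There is a constant $C$, depending only on $\alpha$, such that for fixed $k$ and $m\to\infty$,
\[
\E\max_{\mathbf a\ \mathrm{ordinary}}u(\mathbf a)\ \le\ m\,(\Gamma L\eta+C+1)+o(m).
\]
\end{lemma}
\begin{proof}
Condition on the special colors and on the algorithm's coins, and fix an ordinary $\mathbf a$. At any moment, the \emph{bid} on slot $i$ is $a_j(i)$ if $j$ holds $i$, and $0$ if $i$ is free. Put
\[
b_t=1+(L-t)(\eta\Gamma+Ck^{-2}),
\]
where $C$ is chosen below. At the start of round $t$, a slot with bid $w$ has potential $w$ if it is retired, and potential $w_t\big(\psi(w/w_t)+b_t\big)$ if it is active. Let $\Phi_t$ be the total potential minus $\alpha$ times the total of the bids bumped so far. Then $\Phi_0=mb_0$, and $u(\mathbf a)\le\Phi_L$ by Lemma~\ref{lem:psi}(b).

Condition on the history before round $t$. A retired slot attracts only zero bids, so it cannot increase $\Phi$.

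Consider an active slot $i$ with bid $xw_t$, where $0\le x\le1$. Let $X$ indicate that $a_j(i)>0$ for some bidder $j$ of this round, and let $Z$ indicate that the slot retires at the end of the round. Then
\[
\E Z=\eta,\qquad \E X\le1/k,\qquad \E[XZ]\le k^{-2}.
\]
The last bound holds because $\mathbf a$ is ordinary, so $XZ=1$ requires prescribed colors from two different bidders.

During the round, either the old reservation is kept or it is bumped at cost $\alpha xw_t$. In the second case, the bid at the end of the round is $0$, or it is $w_t$ and $X=1$. Put $\lambda=1-\eta=w_t/w_{t+1}$. By Lemma~\ref{lem:psi}(a), bumping and ending with bid $0$ is no better than keeping the old bid. So whatever the algorithm does, the slot's new potential minus its bumping costs in this round is at most
\[
Y_i=Z\,w_t(x+X)+(1-Z)\,w_{t+1}\Big[b_{t+1}+\psi(\lambda x)+X\big(\psi(\lambda)-\alpha\lambda x-\psi(\lambda x)\big)^+\Big].
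\]
Taking expectations,
\begin{align*}
\frac{\E Y_i}{w_t}&\le\eta x+k^{-2}+b_{t+1}+\psi(\lambda x)+\frac{1}{k\lambda}\big(\psi(\lambda)-\alpha\lambda x-\psi(\lambda x)\big)^+\\
&=b_{t+1}+\psi(x)+\eta\Big[x-x\psi'(x)+\big(\Gamma-\alpha x-\psi(x)\big)^+\Big]+O(k^{-2}).
\end{align*}
The second line uses that $\psi'$ is Lipschitz and that $1/(k\lambda)=\eta+O(k^{-2})$. The implied constant depends only on $\alpha$, and we take it as $C$. By Lemma~\ref{lem:psi}(c), $\E Y_i\le w_t(\psi(x)+b_t)$, which is the slot's current potential. Consequently
\[
\Phi_{t+1}\le\Phi_t+\sum_{i\ \mathrm{active}}(Y_i-\E Y_i).
\]

Given the history, $Y_i$ depends only on the new colors of slot $i$. So the $Y_i$ are independent, and they are bounded in terms of $k$ and $\alpha$. By Hoeffding's inequality, the last sum exceeds $m^{2/3}$ with probability at most $\exp(-\Omega(m^{1/3}))$.

Take a union bound over the rounds and the ordinary choices. With probability $1-o(1)$, every ordinary $\mathbf a$ has $u(\mathbf a)\le mb_0+Lm^{2/3}$. In the remaining event we use $u(\mathbf a)\le mw_L$. These estimates are uniform in the special colors and the coins, and $b_0=\Gamma L\eta+C+1$.
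\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
For each bidder choose an offer with $a_j(F_j)=v_j(F_j)$, so that $u\le u(\mathbf a)$ by Lemma~\ref{lem:item}. In the itemized model, take instead the offers that the seller named. Replace each special offer in $\mathbf a$ by the zero vector. The result is ordinary, and $u(\mathbf a)$ drops by at most $\sum_js_j(F_j)$. By Lemmas~\ref{lem:special} and~\ref{lem:ordinary},
\[
\E[u]\le m(\Gamma L\eta+C+2)+o(m).
\]
If the algorithm is $\rho$-competitive with $\rho>0$, then $\E[u]\ge\rho\, mL\eta$ by Eq.~\eqref{eq:opt}. Since $L\eta\ge k-1/2$, letting $m\to\infty$ gives
\[
\rho\le\Gamma+\frac{C+2}{k-1/2}.
\]
Now let $k\to\infty$.
\end{proof}

\section{Randomization and Divisibility}

We now compare $\Gamma$ with two optimal ratios that Ekbatani et al.~\cite{EFN} prove for matching with cancellations. The comparison is in the itemized model, where their problem is the case of offers for a single slot. For deterministic algorithms and indivisible slots, the optimal ratio is
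\[
\Gamma_{\rm det}(\alpha)=\begin{cases}(1-\alpha)/2&\text{if }\alpha\le1/3,\\ 1\big/\big(1+2\alpha+2\sqrt{\alpha(1+\alpha)}\big)&\text{if }\alpha\ge1/3.\end{cases}
\]
For fractional allocations, the optimal ratio can be written as
\[
\Gamma_{\rm frac}(\alpha)=\max_{s\ge1}\frac{1-(1+\alpha)e^{-s}}{s}.
\]

\begin{proposition}\label{prop:compare}
Let $1+\alpha'=\frac e2(1+\alpha)$. Then $\Gamma(\alpha)=\Gamma_{\rm frac}(\alpha')<\Gamma_{\rm frac}(\alpha)$. Also, $\Gamma(\alpha)>\Gamma_{\rm det}(\alpha)$ for every $\alpha>0$.
\end{proposition}
\begin{proof}
The expression maximized in $\Gamma_{\rm frac}(\alpha')$ is $g(s-1)$, with $g$ as in Eq.~\eqref{eq:g}, so its maximum is $\Gamma(\alpha)$. Replacing $\alpha'$ by $\alpha$ strictly increases that expression at every $s$.

Next, $(1+\alpha)(1+D/2)=e^D\ge(1+D/2)^2$. Hence $D\le2\alpha$ and $\Gamma\ge1/(2+2\alpha)$. This exceeds $(1-\alpha)/2$ when $\alpha>0$. It exceeds the second formula for $\Gamma_{\rm det}$ when $4\alpha(1+\alpha)>1$, which holds for $\alpha\ge1/3$.
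\end{proof}

\begin{table}[h]
\centering
\begin{tabular}{l|cccc}
$\alpha$&$0$&$0.25$&$1$&$10$\\\hline
Deterministic, $\Gamma_{\rm det}$&$0.500$&$0.375$&$0.172$&$0.024$\\
Randomized with bundles, $\Gamma$&$0.500$&$0.415$&$0.318$&$0.186$\\
Fractional, $\Gamma_{\rm frac}$&$0.632$&$0.540$&$0.373$&$0.200$
\end{tabular}
\caption{Optimal competitive ratios. The first and last rows are from~\cite{EFN}.}
\end{table}

Thus randomization helps with bundles exactly when cancellations are costly. As $\alpha$ grows, $1/\Gamma_{\rm det}$ is linear in $\alpha$, while $1/\Gamma=\ln\alpha+\ln\ln\alpha+O(1)$.

\section{Concluding Remarks}

We have determined the best worst-case effective efficiency for reserving bundles of indivisible slots when bidders have XOS valuations. The answer is that of a single slot that receives proposals at random and may decline them.

Several questions remain. For unit-demand and submodular bidders, $\Gamma(\alpha)$ is a guarantee, but we do not know the optimum. If each slot has $B$ copies and a bidder can use only one, the ratio should move from $\Gamma$ toward $\Gamma_{\rm frac}$ as $B$ grows, and its exact value would be of interest. Finally, the mechanism of~\cite{CFMP} comes with guarantees for strategic bidders and speculators. It is open how much of this can be kept when bidders want bundles.

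\appendix
\section{Proof of Proposition~\ref{prop:poly}}

The seller stores the law of $V$ as a list of vectors with their probabilities. Suppose the list has $\ell$ entries. For each entry, the set of open slots takes at most $m+1$ values as $\xi$ varies. So the sets $S_n$ and the new list, which has at most $\ell(m+1)N$ entries, can be computed with a number of operations and queries polynomial in $\ell,m,N$ and $d$. It suffices to shorten the list after each bidder.

To do so, draw a fresh $\xi$ and compute the ranks $U_i$. Let $G_i$ be the grade of the interval in which $U_i$ falls, so that $G_i$ is sorted for $V_i$. List the possible pairs $z=(V,G)$ with their probabilities $q_z>0$. There are at most $md+1$ pairs for each vector $V$. Consider the $2m(d+1)$ linear forms
\[
\sum_{z:\,G_i=k}q_z\qquad\text{and}\qquad\sum_{z:\,G_i=k}q_zV_i,\qquad 1\le i\le m,\quad 0\le k\le d.
\]
Under any probability vector on the list that gives these forms the same values, $G_i$ is still a grade sorted for $V_i$. Hence $\E V_i$, $p(V_i)$ and $h(V_i)$ are unchanged.

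If the list has more than $2m(d+1)$ pairs, find a nonzero vector $x$ on which all the forms vanish. Its entries sum to zero, so it has entries of both signs. Move from $q$ in the directions $x$ and $-x$ until a coordinate reaches zero. This gives probability vectors $q^+$ and $q^-$, each with smaller support, and $q=\theta q^++(1-\theta)q^-$ for some $\theta\in(0,1)$.

The seller knows its actual pair $z$. It records the sign $+$ with probability $\theta q_z^+/q_z$, and the sign $-$ otherwise. By Bayes' rule, given the recorded sign, the actual pair has law $q^+$ or $q^-$ respectively. The seller continues with that law, and repeats until at most $2m(d+1)$ pairs remain.

All laws in the algorithm are now conditional on the signs recorded so far. Lemma~\ref{lem:step} holds under this conditioning, and shortening the list changes no price or surplus. So for every sequence of signs, the argument of Theorem~\ref{thm:alg} shows that the right-hand side of Eq.~\eqref{eq:total} is at least $\gamma\cdot\OPT$, where each $c_n$ is a conditional expectation given the signs recorded before that bidder. The expectation of this right-hand side over the signs is $\E[u(\mathbf a)]$. \qed

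\end{document}
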